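# The pigeonhole principle and Brouwer's theorem fail in definably complete fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fornasiero conjectured that in a definably complete expansion of a real closed field, every definable injection of a closed, bounded, discrete set into itself is surjective. We disprove this. The counterexample is locally o-minimal, and it can be built over any o-minimal theory of fields. It also defines a continuous self-map of the closed disc without fixed points. Finally, we show that the Grothendieck rings of definably complete, locally o-minimal fields are exactly the binomial rings.

## 1. Introduction

"Definable" means definable with parameters. An expansion of an ordered field $K$ is *definably complete* if every nonempty bounded definable subset of $K$ has a supremum. It is *locally o-minimal* if every definable subset of $K$ is a finite union of points and intervals near each point of $K\cup\{\pm\infty\}$. A definable set is *pseudo-finite* if it is closed, bounded and discrete.

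**Conjecture** (Fornasiero [6, 7]). *In a definably complete expansion of a real closed field, every definable injection of a pseudo-finite set into itself is surjective.*

### Previous results

The conjecture holds in expansions of $\mathbb R$ and in o-minimal structures, where pseudo-finite sets are finite. It therefore holds in ultraproducts of such structures. At the other extreme, Fornasiero and Hieronymi [8] showed that a definably complete field defining a discrete subring is essentially a model of second-order arithmetic, where counting is available.

Schoutens [17] asked whether the principle follows from definable completeness and local o-minimality. The best previous result is due to Meir [13]. He gave a counterexample expanding a dense linear order, with no field structure, and explicitly left the case of real closed fields open.

Brouwer's fixed point theorem holds for definable maps in o-minimal fields; see for example [16]. Invariance of domain was recently extended to definably complete, locally o-minimal expansions of ordered groups [19].

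The Grothendieck ring $K_0(\mathcal M)$ of Krajíček and Scanlon [12] is generated by the definable sets of $\mathcal M$, modulo definable bijections and additivity. It is $\mathbb Z$ for o-minimal fields. Schoutens [17] studied it for ultraproducts of o-minimal structures. Elbaz [4] realized $(\mathbb Z/N\mathbb Z)[X]$ by an unordered structure.

### New results

Fix a complete o-minimal theory $T$ extending the theory of real closed ordered fields, for example $\mathrm{Th}(\mathbb R_{\exp})$.

**Theorem A.** *Some model $K$ of $T$ has a definably complete, locally o-minimal expansion that defines a nonempty pseudo-finite set $Z\subseteq K$ and a bijection $Z\to Z\setminus\{\min Z\}$. In particular, Fornasiero's conjecture is false.*

**Theorem B.** *The same structure defines a continuous retraction of the closed unit disc onto the unit circle. Hence Brouwer's theorem fails for definable maps in every dimension $n\ge2$, and the Borsuk–Ulam theorem fails for the $2$-sphere.*

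A commutative ring $R$ is *binomial* if its additive group is torsion-free and $n!$ divides $x(x-1)\cdots(x-n+1)$ for all $x\in R$ and $n\geq 1$. Examples are the zero ring, the subrings of $\mathbb Q$, the $p$-adic integers, and all commutative $\mathbb Q$-algebras.

**Theorem C.** *For a commutative ring $R$, the following are equivalent.*

1. *$R$ is binomial.*
2. *$R$ is the Grothendieck ring of an expansion of a linear order.*
3. *$R$ is the Grothendieck ring of a definably complete, locally o-minimal expansion of a model of $T$.*

*The structure in (3) can always be chosen to violate Fornasiero's conjecture.*

Taking $R=\mathbb Z$, we see that even an integer-valued Euler characteristic does not rescue the conjecture.

### Method and credits

Elbaz [4] imposes a relation in a Grothendieck ring by a bijection without cycles, and controls its consequences by eliminating quantifiers down to "simple sets". Section 2 develops an ordered, iterable version of this idea. Its simplest instance is close to Meir's example. Failures of the pigeonhole principle compatible with induction go back to Ajtai [1].

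Section 3 places any discrete structure satisfying induction inside a definably complete field. It uses rapidly growing sequences, in the spirit of Friedman and Miller [9]. The levels used there are related to $T$-convexity [3, 18].

Section 4 proves Theorems A and B. A link between counting principles and Brouwer's theorem is familiar from complexity theory [15]. Sections 5 and 6 prove Theorem C.

We use only basic model theory and standard facts about o-minimal structures [2]. See [14] for background on definable completeness.

## 2. Bridges

Structures may be many-sorted. Call $\mathcal M$ *inductive* if each sort has at least two elements and carries a linear order, belonging to the language, in which every nonempty definable subset has a least and a greatest element.

We order products of sorts lexicographically. Then every nonempty definable set has a least and a greatest element. Finite disjoint unions of definable sets can be coded as definable sets, and we do so without comment.

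Let $\mathcal M$ be inductive. Let $A,B$ be definable sets that are either both infinite or both singletons. Form the ordered sum
$$\widetilde Z=(\mathbb Z\times A)+(\mathbb Z\times B)$$
of the two lexicographic products. We call the sets $\{n\}\times A$ and $\{n\}\times B$ *blocks*. The order $\widetilde Z$ is discrete without endpoints. Its successor map $S$ and the shift $f(n,x)=(n+1,x)$ are commuting automorphisms. Let $G$ be the group they generate.

**(2.1)** *For $g,h\in G$, the truth value of $gz<hz$ does not depend on $z\in\widetilde Z$.*

Indeed, if the blocks are infinite and $m\neq0$, then $f^mS^n$ moves every point in the direction given by the sign of $m$. If the blocks are singletons, then $f=S$.

Let $Z\subseteq\widetilde Z$ be the convex subset
$$Z=\{(n,a):n\ge0,\ a\in A\}\ +\ \{(n,b):n<0,\ b\in B\}.$$
It has the shape $A+A+\cdots\ \cdots+B+B$. For $k\ge1$ put
$$c_k=(k,\min A),\qquad c'_k=(-k,\min B),\qquad Z_k=[c_k,c_k'),\qquad U_k=Z\setminus Z_k .$$
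The set $U_k$ consists of $k$ copies of $A$ and $k$ copies of $B$, so we can also regard it as a definable set of $\mathcal M$. Let $\rho_k:Z\to U_k\sqcup\{*\}$ be the identity on $U_k$ and constantly $*$ on $Z_k$. We view $\rho_k$ as a map into $\mathcal M$.

The *bridge* $\mathcal M[A,B]$ is $\mathcal M$ together with the new sort $Z$, the maps $\rho_k$, and the relations $z<gz'$ for $g\in G$, evaluated in $\widetilde Z$.

The shift $f$ restricts to a definable order isomorphism from $Z$ minus its last block onto $Z$ minus its first block. Therefore
$$[A]=[B]\quad\text{in }K_0(\mathcal M[A,B]).\tag{2.2}$$

A *comparison* is a formula $z<gz'$. Its negation is the comparison $z'<Sg^{-1}z$. An *end formula* is a formula $\theta(\bar x,\rho_kz_1,\dots,\rho_kz_n)$, where $\theta$ defines a set in $\mathcal M$. In an end formula we may always increase $k$. A *simple set* is a set defined by the conjunction of an end formula and finitely many comparisons.

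**(2.3)** *If $u$ is regarded as a variable of $\mathcal M$ ranging over $U_k$, then $u<gz$ and $z<gu$ are equivalent to end formulas.*

To see this, choose $k'$ with $g^{\pm1}Z_{k'}\subseteq Z_k$. For $z\in Z_{k'}$, the truth value depends only on whether $u$ lies in a copy of $A$ or of $B$. For $z\in U_{k'}$, only finitely many blocks are involved, and on these the order and the action of $g$ are definable in $\mathcal M$.

**Lemma 2.1.** *Every definable set of $\mathcal M[A,B]$ is a finite union of simple sets. Consequently, $\mathcal M[A,B]$ has no new definable sets in the old sorts, and it is inductive.*

*Proof.* Finite unions of simple sets are closed under Boolean operations. They include all singletons and all sets defined by atomic formulas. It remains to project a simple set. A quantifier over an old variable is absorbed by the end formula.

Consider a quantifier $\exists z\in Z$, and let $k$ be the index in the end formula. By (2.1), we may assume that no comparison has $z$ on both sides. The case $z\in U_k$ reduces by (2.3) to a quantifier over an old variable.

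In the case $z\in Z_k$ we have $\rho_kz=*$. The remaining conditions on $z$ are lower bounds $c_k\le z$ and $gz_i\le z$, and upper bounds $z<c'_k$ and $z<hz_j$. They have a solution exactly when every lower bound is smaller than every upper bound. By (2.3), this is a conjunction of comparisons and end formulas.

This proves the first assertion, and shows that the old sorts acquire no new definable sets. By (2.1), a definable subset of $Z$ has the form $\rho_k^{-1}(Y)$ with $Y$ definable in $\mathcal M$. Since $\mathcal M$ is inductive and $Z_k=[c_k,S^{-1}c_k']$, such a set has a least and a greatest element if it is nonempty. ∎

**Example 2.2.** Start with a two-element order and add a bridge between singletons. This gives an inductive structure with an infinite sort $I$. Now add a bridge $Z$ between $A=I$ and $B=I\setminus\{\min I\}$.

Define $\sigma:Z\to Z$ by $\sigma=f$ off the last block. On the last block put $\sigma(-1,b)=(0,b)\in\{0\}\times A$. Then $\sigma$ is a definable bijection $Z\to Z\setminus\{\min Z\}$. It has no cycles, so $(Z,\sigma)$ is a model of the theory $\mathcal T_1$ of [4].

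## 3. Placing an inductive structure in a field

Let $L$ be the language of $T$. We add symbols for all $\emptyset$-definable functions. Then $T$ eliminates quantifiers, and substructures of models are elementary. Write $F\langle X\rangle$ for the model generated by a model $F$ and a set $X$. Independence refers to definable closure in $T$, which has the exchange property.

### Levels

In a model of $T$, write $x\preccurlyeq y$ if $x\le g(y)$ for some nondecreasing $\emptyset$-definable function $g$. This is a total preorder containing $\le$, and elementary maps preserve it. Write $\asymp$ for the associated equivalence relation and $\ll$ for the strict order. The classes of $\asymp$ are convex, and we call them *levels*. The prime model lies in the lowest level, that of $0$.

**Lemma 3.1.** *Let $F\preceq K\models T$ and $y\in K$.*

(a) *If $y>F$, then every element of $F\langle y\rangle$ is $\preccurlyeq y$.*

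(b) *If $0\ll x_1\ll\dots\ll x_n$, then $x_1,\dots,x_n$ are independent.*

(c) *$F\langle y\rangle$ meets at most one level that $F$ does not meet.*

*Proof.* (a) Write the element as $h(\bar c,y)$, with $\bar c$ in $F$ and $h$ a $\emptyset$-definable function. Choose a $\emptyset$-definable cell containing $(\bar c,y)$ on which $h$ is continuous. Since $y>F$, this cell has the form $\{(\bar v,t):\bar v\in C,\ t>\beta(\bar v)\}$, with $\beta$ continuous or $-\infty$.

Replace $\beta$ by $\max(\beta,0)$. The cell $C$ is $\emptyset$-definably homeomorphic to some $K^m$, so we may assume $C=K^m$. Put
$$g(t)=\max\bigl(\{0\}\cup\{h(\bar v,s):\|\bar v\|\le t,\ \beta(\bar v)+1\le s\le t\}\bigr).$$
The maximum exists because $h$ is continuous on the closed bounded set in question. The function $g$ is nondecreasing and $\emptyset$-definable, and $h(\bar c,y)\le g(y)$.

(b) By (a) and induction, $x_{i+1}$ exceeds the model generated by $x_1,\dots,x_i$.

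(c) Suppose $u,v\in F\langle y\rangle$ lie in different levels, both disjoint from $F$. By exchange, $v=h(\bar c,u)$ for some $\bar c$ in $F$ and some $\emptyset$-definable $h$. In an elementary extension, choose realizations $(u_i,v_i)_{i\ge1}$ of $\mathrm{tp}(u,v/F)$ such that the type of each pair over $F$ and the earlier pairs is finitely satisfiable in $F$.

Suppose $w\in\{u_i,v_i\}$ and $w'\in\{u_j,v_j\}$ satisfy $w\asymp w'$, with $j<i$. A formula witnessing this also holds with some element of $F$ in place of $w$. Then the level of $w'$ meets $F$, a contradiction.

So $u_1,v_1,\dots,u_n,v_n$ lie in $2n$ distinct levels, none of them the lowest. By (b) they are independent. But they lie in the model generated by $\bar c,u_1,\dots,u_n$. Hence $2n\le|\bar c|+n$ for all $n$, which is absurd. ∎

### Fast pairs

Let $\mathcal D$ be a one-sorted inductive structure with universe $D$, in a relational language with a symbol for every $\emptyset$-definable relation. A *fast pair* $(K,\mathcal D)$ consists of $\mathcal D$ and a model $K\models T$ containing $D$ as an ordered subset, such that:

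- $0\ll d\ll d'$ whenever $d<d'$ in $D$;
- each $x\in[\min D,\max D]$ lies in $D$ or between two consecutive elements of $D$.

Let $\lfloor x\rfloor$ and $\lceil x\rceil$ be the nearest elements of $D$ that are $\le x$ and $\ge x$ respectively. Set both equal to $\min D$ if $x<\min D$, and to $\max D$ if $x>\max D$. We include these two *rounding functions* in the language. The fast pairs $(K',\mathcal D')$ with $\mathcal D'\equiv\mathcal D$ are the models of a first-order theory $T^*$.

**Proposition 3.2.** *$T^*$ eliminates quantifiers. Every fast pair $(K,\mathcal D)$ has the following properties.*

(a) *Every definable subset of $D^m$ is definable in $\mathcal D$.*

(b) *The pair is definably complete and locally o-minimal.*

(c) *Every definable $X\subseteq K^n$ is a disjoint union $\bigsqcup_{e\in E}C_e$, where $E\subseteq D^m$ is definable and $C\subseteq K^m\times K^n$ is $L$-definable. We call this a presentation of $X$.*

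(d) *If $(C_e)$ is an $L$-definable family of finite subsets of $K$, then $\bigcup_{e\in D^m}C_e$ is pseudo-finite.*

*Proof.* Let $(K,\mathcal D)$ and $(K',\mathcal D')$ be models of $T^*$, the second $|K|^+$-saturated. Let $j$ embed a substructure $F$ of the first into the second. By saturation, $j|_{F\cap D}$ extends to an elementary embedding $\iota:\mathcal D\to\mathcal D'$. Quantifier elimination follows from the next claim.

*Claim. For every such $\iota$, the map $j\cup\iota$ extends to an embedding of $(K,\mathcal D)$.*

If $a\in F$ and $a\asymp d\in D$, then $d\in\{\lfloor a\rfloor,\lceil a\rceil\}\subseteq F$, because levels are convex. So the elements of $D\setminus F$ lie in distinct levels, all disjoint from $F$. The same holds for their images under $\iota$, relative to $j(F)$. By Lemma 3.1(c), for finite $\Gamma\subseteq D\setminus F$, every element of $F\langle\Gamma\rangle$ has the level of an element of $F\cup\Gamma$.

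We show by induction on $|\Gamma|$ that $j\cup\iota|_\Gamma$ extends to an $L$-elementary map $j_\Gamma$ on $F\langle\Gamma\rangle$. Let $d\in D\setminus(F\cup\Gamma)$. By o-minimality, it suffices to show that $j_\Gamma$ carries the cut of $d$ to the cut of $\iota d$. By the preceding paragraph, it suffices to compare $d$ with elements $a\in F\cup\Gamma$. For $a\in\Gamma$, use that $\iota$ preserves order. For $a\in F$,
$$a<d\iff\lceil a\rceil<d\iff\lceil ja\rceil<\iota d\iff ja<\iota d .$$

Thus $j\cup\iota$ is $L$-elementary. Extend it to an $L$-elementary embedding $K\to K'$. Since $\iota$ preserves endpoints and consecutive pairs, this embedding commutes with rounding. It therefore preserves $D$, its complement, and the relations of $\mathcal D$. This proves the claim.

(a) Let $F$ be the substructure generated by the parameters, and work in a sufficiently saturated extension. By the claim and quantifier elimination, tuples from the discrete set with the same $\mathcal D$-type over $F\cap D$ have the same type over $F$. Compactness gives (a).

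For (b) and (c), call a quantifier-free formula with parameters *reduced* if each argument of each relation of $\mathcal D$ in it is a parameter or a term $\lfloor t\rfloor$ or $\lceil t\rceil$. Every formula is equivalent to a reduced one, since for a relation $Q$ of $\mathcal D$,
$$Q(t_1,\dots,t_n)\iff Q(\lfloor t_1\rfloor,\dots,\lfloor t_n\rfloor)\wedge\bigwedge_i t_i=\lfloor t_i\rfloor .$$

(b) We show that every nonempty definable $X\subseteq K$ has a nonempty $L$-definable final segment. We use induction on the number of rounding symbols in a reduced formula for $X$. If there are none, $X$ is $L$-definable.

Otherwise choose an innermost rounded term, say $\lfloor t(x)\rfloor$, where $t$ is an $L$-term with parameters. The case $\lceil t(x)\rceil$ is identical. Partition $K$ into finitely many points and intervals on which $t$ is monotone, and let $J$ be the last one meeting $X$. The sets
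$$J_d=\{x\in J:\lfloor t(x)\rfloor=d\}\qquad(d\in D)$$
are $L$-definable and convex, and they are arranged monotonically in $d$.

By (a) and inductiveness, $\{d:J_d\cap X\ne\emptyset\}$ has a least and a greatest element. So there is a last $J_d$ meeting $X$. The final segment $X\cap J_d$ has a reduced definition with fewer rounding symbols: replace $\lfloor t(x)\rfloor$ by $d$ and add the condition $x\in J_d$. This completes the induction.

Definable completeness follows at once. Applying the result to $X\cap(-\infty,b)$ gives local o-minimality to the left of each $b\le+\infty$. The map $x\mapsto-x$ gives the other side.

(c) Take a reduced formula for $X$, and let $t_1,\dots,t_r$ be the terms to which it applies a rounding function. Let $e(x)\in D^m$ list all the values $\lfloor t_i(x)\rfloor$ and $\lceil t_i(x)\rceil$. Let it also list the truth values of the atomic subformulas involving relations of $\mathcal D$, coded by two elements of $D$. Put $E=e(X)$.

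The fibres of $e:X\to E$ are defined uniformly by the following $L$-formula. Replace the rounded terms and these atomic subformulas by their recorded values. Then require that each $t_i$, after the same replacement, has the recorded floor $u$ and ceiling $v$. For a record in $E$, the elements $u,v$ are equal or consecutive in $D$. So this requirement is the $L$-condition
$$u<t_i<v\quad\text{or}\quad u=v=\min\bigl(\max D,\max(\min D,t_i)\bigr).$$

(d) Call the union $Y$. Let $K'=K\langle y\rangle$ with $y>K$. By Lemma 3.1(c), each element of $K'$ between $\min D$ and $\max D$ has the level of an element of $K$. A level contains at most one point of $D$, so $(K',\mathcal D)$ is a fast pair. By quantifier elimination it is an elementary extension of $(K,\mathcal D)$.

The set $Y$ gains no points in this extension, whereas every interval $(a,b)$ gains the point $a+1/y$. So $Y$ contains no interval. By (b), it is bounded and has no accumulation point. ∎

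### The structure $K(\mathcal M)$

Let $\mathcal M$ be any inductive structure. Order its set of sorts, and let $\Omega$ be the ordered sum of the sorts. By compactness, embed $\Omega$ in a model of $T$ so that $0\ll d\ll d'$ for $d<d'$. Let $K$ be the model generated by $\Omega$. Define $K(\mathcal M)$ to be the expansion of $K$ by all definable relations of $\mathcal M$.

By Lemma 3.1(c), each element of $K$ has the level of $0$ or of an element of $\Omega$. Let $\mathcal D$ be a union of finitely many sorts, with the structure induced by $\mathcal M$. It is inductive. Each sort is convex in $\Omega$ and discrete with endpoints, so $(K,\mathcal D)$ is a fast pair.

Every definable set of $K(\mathcal M)$ is definable in one of these pairs. Hence **$K(\mathcal M)$ is definably complete and locally o-minimal, every sort of $\mathcal M$ is pseudo-finite in it, and it induces no new definable sets on $\mathcal M$.**

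## 4. Proofs of Theorems A and B

Let $\mathcal M$ be the structure of Example 2.2. Then $K(\mathcal M)$, with the set $Z$ and the map $\sigma$, proves **Theorem A**. ∎

*Proof of Theorem B.* Work in $K(\mathcal M)$. The unit circle $\mathbb S\subseteq K(\sqrt{-1})=K^2$ is an abelian group under multiplication. Consider definable continuous loops $[0,1]\to\mathbb S$ based at $1$, up to definable homotopy fixing the endpoints. They form an abelian group $\Pi$ under pointwise multiplication. We write $\Pi$ additively.

A based loop $\alpha:[a,b]\to\mathbb S$ also has a class in $\Pi$, namely that of $\alpha\circ h$ for any definable continuous $h:[0,1]\to[a,b]$ with $h(0)=a$ and $h(1)=b$. Straight-line homotopies show that the choice of $h$ does not matter. The concatenation of two loops is a pointwise product of reparametrizations of them, so its class is the sum of their classes.

Fix a semialgebraic based loop $\gamma$ that maps $[0,\frac12]$ and $[\frac12,1]$ homeomorphically onto the closed upper and lower semicircles. We show that $[\gamma]=0$.

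For $z\in Z$ let $z^+$ be its successor in $Z$, and put $(\max Z)^+=\max Z+1$. For a nonempty definable convex subset $J$ of $Z$, let
$$\widehat J=[\min J,(\max J)^+]=\bigcup_{z\in J}[z,z^+]\subseteq K.$$
Define $\omega:\widehat Z\to\mathbb S$ by
$$\omega\bigl(z+t(z^+-z)\bigr)=\gamma(t)\qquad(z\in Z,\ 0\le t\le1).$$
This map is definable. It is continuous, because each point of $\widehat Z$ has a neighbourhood covered by at most two of the intervals $[z,z^+]$. Let $w(J)\in\Pi$ be the class of $\omega|_{\widehat J}$. Then:

- $w(\{z\})=[\gamma]$.
- $w$ is additive when $J$ is cut into two consecutive pieces.
- $w(J)=w(J')$ if there is a definable order isomorphism $h:J\to J'$.

For the last point, map each $[z,z^+]$ affinely onto $[h(z),h(z)^+]$. This gives a definable increasing homeomorphism $\widehat h:\widehat J\to\widehat{J'}$ with $\omega\circ\widehat h=\omega$.

Let $A_0$ and $B_0$ be the first and last blocks of $Z$. We have
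$$w(A_0)+w(Z\setminus A_0)=w(Z)=w(Z\setminus B_0)+w(B_0).$$
The shift $f$ gives $w(Z\setminus B_0)=w(Z\setminus A_0)$, so $w(A_0)=w(B_0)$. But $\sigma$ is an order isomorphism from $B_0$ onto $A_0\setminus\{\min Z\}$, so $w(A_0)=[\gamma]+w(B_0)$. Hence $[\gamma]=0$.

So there is a definable continuous $H:[0,1]^2\to\mathbb S$ with $H(t,1)=\gamma(t)$ and $H(t,0)=H(0,s)=H(1,s)=1$. Define
$$r(x)=1\quad\text{for }|x|\le\tfrac12,\qquad r(s\gamma(t))=H(t,2s-1)\quad\text{for }\tfrac12\le s\le1 .$$
This is well defined. It is continuous on the inner disc and on the two closed half-annuli, hence continuous. Thus $r$ retracts the disc onto $\mathbb S$.

The map $x\mapsto-r(x)$ has no fixed point. For $n\ge2$, compose it with the projection of the closed $n$-ball onto the disc to get a self-map of the ball without fixed points.

Finally, send a point $(x,u)\in K^2\times K$ of the unit sphere to $r(x)$ if $u\ge0$, and to $-r(-x)$ if $u\le0$. This is a definable continuous odd map to $\mathbb S$, so the Borsuk–Ulam theorem fails. ∎

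## 5. Grothendieck rings of inductive structures

The next lemma is a $\lambda$-ring argument. Compare Elliott [5], and the analogous result of Harman and Snowden [10] for measures on oligomorphic groups.

**Lemma 5.1.** *If every sort of $\mathcal M$ has a definable linear order, then $K_0(\mathcal M)$ is binomial. Moreover $\binom{[X]}n=[X^{(n)}]$, where $X^{(n)}$ is the set of strictly increasing $n$-tuples from $X$.*

*Proof.* The set $X^{(n)}$ codes the $n$-element subsets of $X$. So the series $\sum_n[X^{(n)}]t^n$ is invariant under definable bijections and multiplicative on disjoint unions. It extends to a homomorphism $x\mapsto\lambda_t(x)=\sum_n\lambda^n(x)t^n$ from the additive group of $K_0=K_0(\mathcal M)$ to $1+tK_0[[t]]$.

Split the pairs consisting of a point and an $n$-subset according to whether the point lies in the subset. For $x=[X]$ this gives
$$x\lambda^n(x)=n\lambda^n(x)+(n+1)\lambda^{n+1}(x).$$
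Equivalently, $(1+t)\lambda_t(x)^{-1}\frac{d}{dt}\lambda_t(x)=x$. Both sides are additive in $x$, so this holds for all $x\in K_0$. Hence
$$n!\,\lambda^n(x)=x(x-1)\cdots(x-n+1).\tag{5.1}$$

It remains to exclude torsion. Suppose $px=0$ with $p$ prime, and work in $K_0\otimes\mathbb Z_{(p)}$. For $0<n<p$, (5.1) shows that $\lambda^n(x)$ is a multiple of $x$, so it is killed by $p$. Take the coefficient of $t^p$ in $\lambda_t(x)^p=1$. The mixed terms have multinomial coefficients divisible by $p$, so they vanish. This leaves $p\lambda^p(x)=-x^p$.

By Wilson's theorem, $p!\,\lambda^p(x)=x^p$. On the other hand, (5.1) and $px=0$ give $p!\,\lambda^p(x)=x^p-x$. So $x$ vanishes in $K_0\otimes\mathbb Z_{(p)}$. Since $px=0$, it vanishes in $K_0$. ∎

### Summations

Fix a binomial ring $R$. An *$R$-summation* on an inductive structure consists of an $R$-algebra $\mathcal C(X)$ of functions $X\to R$ for each finite product $X$ of sorts, and an $R$-linear map $\sum_V:\mathcal C(V)\to R$ for each sort $V$. We require:

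- **(S1)** $\mathcal C$ contains the indicators of definable sets. It is closed under adding dummy variables, permuting variables, and substituting elements for variables.
- **(S2)** If $\phi\in\mathcal C(X\times V)$, then $x\mapsto\sum_v\phi(x,v)$ lies in $\mathcal C(X)$.
- **(S3)** $\sum_v\sum_{v'}\phi=\sum_{v'}\sum_v\phi$ for all sorts $V,V'$ and all $\phi\in\mathcal C(V\times V')$.
- **(S4)** The indicator of a point has sum $1$.

By iterating and extending functions by zero, we can sum over any definable set, and the order of summation is irrelevant. For a definable map $h$ we have
$$\phi(h(y))=\sum_x\mathbf 1[h(y)=x]\,\phi(x).$$
So $\mathcal C$ is closed under definable pullback, and sums are invariant under definable bijections. In particular, $\chi(X)=\sum_X1$ defines a ring homomorphism $\chi:K_0(\mathcal M)\to R$.

Let $\mathcal P$ be the $R$-span of the polynomials $\binom tn$ in $(R\otimes\mathbb Q)[t]$. Its elements map $R$ to $R$. It is a ring, and it is closed under translating $t$ by elements of $R$. The operator $\Delta Q(t)=Q(t+1)-Q(t)$ maps $\mathcal P$ onto itself with kernel $R$. For $P=\Delta Q$ and $s,s'\in R$, put
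$$\langle P\rangle_s^{s'}=Q(s')-Q(s).$$

**Lemma 5.2.** *Let $A$ be a nonempty definable set in an inductive structure with an $R$-summation. Put $\pi_A(a)=\chi(\{a'\in A:a'<a\})$. For $P\in\mathcal P$ we have $P\circ\pi_A\in\mathcal C(A)$, and*
$$\sum_{a\in A}P(\pi_A(a))=\langle P\rangle_0^{\chi(A)}.$$

*Proof.* By (5.1) and torsion-freeness of $R$,
$$\binom{\pi_A(a)}n=\sum_{a_1,\dots,a_n\in A}\mathbf 1[a_1<\dots<a_n<a].$$
By (S2), this gives the first assertion. The successor map is a definable bijection $A\setminus\{\max A\}\to A\setminus\{\min A\}$ that increases $\pi_A$ by $1$. So for $P=\Delta Q$ the sum telescopes to $Q(\pi_A(\max A)+1)-Q(0)$, and $\pi_A(\max A)+1=\chi(A)$. ∎

**Proposition 5.3.** *Let $\mathcal M$ be inductive with an $R$-summation. Let $A,B$ be as in Section 2, with $\chi(A)=\chi(B)$, and let $r\in R$. Then the summation extends to $\mathcal M[A,B]$, unchanged on the old sorts, with $\chi(Z)=r$.*

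*Proof.* Put $\ell=\chi(A)=\chi(B)$. Define $\pi:\widetilde Z\to R$ on the two summands by
$$\pi(n,a)=n\ell+\pi_A(a),\qquad\pi(n,b)=r+n\ell+\pi_B(b).$$
Then $\pi(Sz)=\pi(z)+1$ and $\pi(fz)=\pi(z)+\ell$. So for each $g\in G$ there is a constant $\ell_g\in R$ with $\pi(gz)=\pi(z)+\ell_g$ for all $z$.

*The algebras.* For a product $X$ of old sorts, let $\mathcal C(X\times Z^n)$ consist of the finite sums of *generators*
$$\phi(\bar x,\rho_kz_1,\dots,\rho_kz_n)\cdot\mathbf 1[\Psi(\bar z)]\cdot\prod_iP_i(\pi z_i).$$
Here $\phi$ belongs to the old algebra, $\Psi$ is a conjunction of comparisons, and $P_i\in\mathcal P$. Property (S1) follows from Lemma 2.1, inclusion–exclusion and (2.3). By (2.3) and Lemma 5.2, we also have:

$(\ast)$ *If one variable is restricted to some $U_{k'}$, a generator becomes a generator in which that variable is old.*

*The sum over $Z$.* Let $\Phi\in\mathcal C(Z)$. By (2.1), for all large $k$ we have $\Phi=P\circ\pi$ on $Z_k$ for some $P\in\mathcal P$. This $P$ is unique, because $\pi(Z_k)\supseteq k\ell+\mathbb N$. Define
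$$\sum_Z\Phi=\sum_{U_k}\Phi+\langle P\rangle_{\pi c_k}^{\pi c'_k},$$
where the sum over $U_k$ is taken in $\mathcal M$. By Lemma 5.2, applied to the two blocks of $U_{k+1}\setminus U_k$, the result does not depend on $k$.

This map is linear. It agrees with the old sum on functions supported in some $U_k$, which gives (S4). Also $\chi(Z)=2k\ell+(r-k\ell)-k\ell=r$. Applying Lemma 5.2 to blocks and their initial segments, we get
$$\sum_{u\le z<v}P(\pi z)=\langle P\rangle_{\pi u}^{\pi v}\qquad(u\le v\text{ in }Z).\tag{5.2}$$

*Proof of (S2).* Summing a generator over an old variable only changes $\phi$. Now sum a generator of index $k$ over $z\in Z$, and let $y$ denote the other variables. The part $z\in U_k$ is handled by $(\ast)$. The part $z\in Z_k$ has the form
$$\Phi_0(y)\cdot\mathbf 1[u(y)\le z<v(y)]\cdot P(\pi z),$$
where $\Phi_0$ is a generator. Here $u(y)$ is the maximum of $c_k$ and finitely many terms $gz_i$, and $v(y)$ is the minimum of $c'_k$ and finitely many such terms.

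By (5.2), the sum of this part is $\Phi_0\cdot\mathbf 1[u<v]\cdot\langle P\rangle_{\pi u}^{\pi v}$. Split into definable cases according to which terms attain $u$ and $v$. Since $\pi(gz_i)=\pi z_i+\ell_g$, the sum lies in $\mathcal C$.

*Proof of (S3).* Suppose first that $V$ is old and $V'=Z$. On $V\times U_k$, use $(\ast)$ and the old (S3). On $V\times Z_k$, a generator of index $k$ is a product of two one-variable functions, so the sums commute.

Now let $V=V'=Z$. By $(\ast)$ and the previous case, the sums commute for all functions supported in $(U_k\times Z)\cup(Z\times U_k)$, for any $k$. By (2.1), on $Z_k\times Z_k$ a generator of index $k$ is a linear combination of products $P(\pi z)P'(\pi z')$ and of functions
$$\mathbf 1[z'<gz]\,P(\pi z)\,P'(\pi z').$$
Only the latter need attention. Choose $J=Z_{k'}=[c,c')$ with $J,gJ\subseteq Z_k$. The complement of $J\times gJ$ lies in $(U_{k''}\times Z)\cup(Z\times U_{k''})$ for some $k''$, so we may restrict to $J\times gJ$.

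Put $s=\pi c$ and $s'=\pi c'$. Choose $Q,H\in\mathcal P$ with
$$\Delta Q=P,\quad Q(s')=0,\qquad\Delta H(t)=P'(t+\ell_g),\quad H(s)=0 .$$
For fixed $z\in J$, the variable $z'$ ranges over $[gc,gz)$. For fixed $z'\in gJ$, the variable $z$ ranges over $[Sg^{-1}z',c')$. By (5.2), the two iterated sums are therefore
$$\bigl\langle\Delta Q(t)\,H(t)\bigr\rangle_s^{s'}\qquad\text{and}\qquad-\bigl\langle Q(t+1)\,\Delta H(t)\bigr\rangle_s^{s'}.$$
Their difference is $\langle\Delta(QH)\rangle_s^{s'}=Q(s')H(s')-Q(s)H(s)=0$. ∎

**Proposition 5.4.** *For every binomial ring $R$ there is an inductive structure $\mathcal M$ with an $R$-summation such that $\chi:K_0(\mathcal M)\to R$ is an isomorphism. Moreover, some sort of $\mathcal M$ has a definable injection into itself that is not surjective.*

*Proof.* Start with a two-element order and ordinary finite sums. We add bridges one at a time using Proposition 5.3, taking unions at limit stages. No step changes the definable sets or the summation on earlier sorts. So the unions are again inductive structures with $R$-summations.

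First add, for each $r\in R$, a bridge between singletons whose new sort $I_r$ has $\chi(I_r)=r$. Call the result $\mathcal M_1$. Given $\mathcal M_n$, obtain $\mathcal M_{n+1}$ by adding a bridge, say with $r=0$, for every pair of infinite definable sets $A,B$ of $\mathcal M_n$ with $\chi(A)=\chi(B)$. Let $\mathcal M=\bigcup_n\mathcal M_n$.

The map $\chi$ is surjective by construction. An element of its kernel has the form $[A]-[B]$. After adding a copy of $I_0$ to both sets, we may assume that $A$ and $B$ are infinite. A bridge between them was added at some stage, so $[A]=[B]$ by (2.2).

Finally, $\chi(I_0\sqcup I_0)=\chi(I_0)$, so there is a bridge with $A=I_0\sqcup I_0$ and $B=I_0$. Combine its shift with an embedding of the last block onto one half of the first. This gives an injection that is not surjective. ∎

## 6. Proof of Theorem C

Let $\varepsilon$ be the o-minimal Euler characteristic of $L$-definable sets. Call a finite $\mathbb Z$-linear combination of indicators of such sets a *constructible function*. We use the following standard facts [2, Chapter 4].

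- $\varepsilon$ is additive and invariant under $L$-definable bijections, and it equals $(-1)^d$ on a cell of dimension $d$.
- The resulting integral $\int\cdot\,d\varepsilon$ takes constructible functions to constructible functions when some of the variables are integrated out, and it satisfies Fubini's theorem.

Let $\mathcal M$ be inductive with an $R$-summation, and work in $K(\mathcal M)$. Let $D$ be a finite union of sorts. By Proposition 3.2(a), the restriction of a constructible function to $D^m$ defines an element of $\mathcal C(D^m)$.

**Lemma 6.1.** *Let $u:K^m\times K^n\to\mathbb Z$ be constructible and let $w\in\mathcal C(D^m)$. If $\sum_{e\in D^m}w(e)u(e,x)=0$ for every $x\in K^n$, then*
$$\sum_{e\in D^m}w(e)\int u(e,x)\,d\varepsilon(x)=0 .$$

*Proof.* We can integrate out one coordinate at a time, treating the others as parameters. So assume $n=1$.

Let $Y_0$ consist of $0$ and all discontinuity points of the functions $u(e,\cdot)$ for $e\in D^m$. By Proposition 3.2(d), $Y_0$ is pseudo-finite. Let $Y_1$ consist of the midpoints of consecutive elements of $Y_0$, together with $\min Y_0-1$ and $\max Y_0+1$.

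Both sets are definable images of definable sets of $\mathcal M$. Taking least preimages puts them in definable bijection with definable sets of $\mathcal M$, so we can sum over them. By Proposition 3.2(a), these sums are invariant under all bijections definable in $K(\mathcal M)$.

We claim that for each $e$,
$$\int u(e,x)\,d\varepsilon(x)=\sum_{x\in Y_0}u(e,x)-\sum_{x\in Y_1}u(e,x)\quad\text{in }R.\tag{6.1}$$
By linearity, it suffices to check this for the indicator of a point of $Y_0$, and for the indicator of an open interval $J$ with endpoints in $Y_0\cup\{\pm\infty\}$. For a point, both sides equal $1$. For $J$, send each point of $Y_0\cap J$ to the next point of $Y_1$. This is a definable bijection onto $Y_1\cap J$ minus its least element, so both sides equal $-1$.

Now multiply (6.1) by $w(e)$, sum over $e$, and interchange the sums. ∎

**Proposition 6.2.** *The natural ring homomorphism $\nu:K_0(\mathcal M)\to K_0(K(\mathcal M))$ is surjective. There is an additive map $\widetilde\chi:K_0(K(\mathcal M))\to R$ with $\widetilde\chi\circ\nu=\chi$.*

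*Proof.* Let $X=\bigsqcup_{e\in E}C_e$ be a presentation, and decompose $C$ into cells $C^j$. The nonempty fibres of $C^j$ are cells of a fixed dimension $d_j$, and they are uniformly in definable bijection with $K^{d_j}$. The decomposition $K=K^{<0}\sqcup\{0\}\sqcup K^{>0}$ gives $[K]=-1$, as in the o-minimal case [11, 12]. Hence
$$[X]=\sum_j(-1)^{d_j}\bigl[\{e\in E:C^j_e\ne\emptyset\}\bigr].$$
By Proposition 3.2(a), this lies in the image of $\nu$.

Now define
$$\widetilde\chi(X)=\sum_{e\in E}\varepsilon(C_e).$$
Given two presentations of $X$, combine them into one family over the disjoint union of their index sets. Apply Lemma 6.1 with $u$ the indicator of this family, and with $w=1$ on one index set, $w=-1$ on the other and $w=0$ elsewhere. This shows that $\widetilde\chi(X)$ is well defined. It is additive, because presentations of disjoint sets can be combined.

Let $h:X\to X'$ be a definable bijection, and take a presentation of its graph. Both projections are injective on the graph. They therefore give presentations of $X$ and $X'$ with the same index set, whose corresponding pieces are in $L$-definable bijection. Hence $\widetilde\chi(X)=\widetilde\chi(X')$.

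Finally, a definable set of $\mathcal M$ has a presentation by singletons. So $\widetilde\chi\circ\nu=\chi$. ∎

*Proof of Theorem C.* The implication (3)⇒(2) is trivial, and (2)⇒(1) is Lemma 5.1.

For (1)⇒(3), take $\mathcal M$ from Proposition 5.4. Since $\widetilde\chi\circ\nu=\chi$ is injective, the surjection $\nu$ is a ring isomorphism. Thus $K_0(K(\mathcal M))\cong K_0(\mathcal M)\cong R$. By Section 3, $K(\mathcal M)$ is definably complete and locally o-minimal, and every sort of $\mathcal M$ is pseudo-finite in it. The injection of Proposition 5.4 therefore violates Fornasiero's conjecture. ∎

## References

1. M. Ajtai, *The complexity of the pigeonhole principle*, Combinatorica 14 (1994).
2. L. van den Dries, *Tame Topology and O-minimal Structures*, LMS Lecture Note Series 248, Cambridge University Press, 1998.
3. L. van den Dries and A. Lewenberg, *T-convexity and tame extensions*, J. Symbolic Logic 60 (1995).
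4. E. Elbaz, *A Grothendieck ring of finite characteristic*, arXiv:2011.00280.
5. J. Elliott, *Binomial rings, integer-valued polynomials, and λ-rings*, J. Pure Appl. Algebra 207 (2006).
6. A. Fornasiero, *Tame structures and open cores*, arXiv:1003.3557.
7. A. Fornasiero, *Locally o-minimal structures and structures with locally o-minimal open core*, Ann. Pure Appl. Logic 164 (2013).
8. A. Fornasiero and P. Hieronymi, *A fundamental dichotomy for definably complete expansions of ordered fields*, J. Symbolic Logic 80 (2015); arXiv:1305.4767.
9. H. Friedman and C. Miller, *Expansions of o-minimal structures by fast sequences*, J. Symbolic Logic 70 (2005).
10. N. Harman and A. Snowden, *Oligomorphic groups and tensor categories*, arXiv:2204.04526.
11. M. Kageyama and M. Fujita, *Grothendieck rings of o-minimal expansions of ordered abelian groups*, arXiv:math/0505341.
12. J. Krajíček and T. Scanlon, *Combinatorics with definable sets: Euler characteristics and Grothendieck rings*, Bull. Symbolic Logic 6 (2000).
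13. N. Meir, *Pseudo-finite sets, pseudo-o-minimality*, J. Symbolic Logic 86 (2021), 577–599; arXiv:1908.01660.
14. C. Miller, *Expansions of dense linear orders with the intermediate value property*, J. Symbolic Logic 66 (2001), 1783–1790.
15. C. Papadimitriou, *On the complexity of the parity argument and other inefficient proofs of existence*, J. Comput. System Sci. 48 (1994).
16. Y. Peterzil and S. Starchenko, *Computing o-minimal topological invariants using differential topology*, Trans. Amer. Math. Soc. 359 (2007), 1375–1401.
17. H. Schoutens, *O-minimalism*, J. Symbolic Logic 79 (2014); arXiv:1106.1196.
18. J. Tyne, *T-levels and T-convexity*, Ph.D. thesis, University of Illinois at Urbana-Champaign, 2003.
19. *Invariance of domain in locally o-minimal structures*, preprint, 2026, arXiv:2601.18062.
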